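\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Uniqueness of fractional sign-changing bubble towers]{Uniqueness and sharp asymptotics of sign-changing bubble towers for fractional semilinear problems in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial solutions of $(-\Delta)^s u=|u|^{2^*_s-2-\ep}u$ in a ball of $\R^n$, with $u=0$ outside the ball. For every $s\in(0,1)$, $n>2s$ and small $\ep>0$, we prove that the least energy radial sign-changing solution is unique up to sign and changes sign exactly once. Both its parts concentrate at the center as standard bubbles, and we compute all the rates with their constants. For every $k$ we also obtain existence, uniqueness and the exact nodal structure of radial towers of $k$ bubbles. Finally we show that, unlike for the Laplacian, uniqueness does not extend to all subcritical exponents: it fails when $n=1$ and $s$ is slightly less than $\frac12$.
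\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and let $n>2s$ be an integer. This paper deals with the radial solutions of
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^s u=|u|^{2^*_s-2-\ep}u&\text{in }B_1,\\
u=0&\text{in }\R^n\setminus B_1,
\end{cases}
\end{equation}
where $B_1$ is the unit ball, $2^*_s=\frac{2n}{n-2s}$ and $0<\ep<2^*_s-2$. Balls of other radii are reduced to $B_1$ by scaling.

For the Laplacian, ODE methods give exactly one pair $\pm u$ of radial solutions with $k$ nodal regions, for each $k$ and each subcritical exponent \cite{NN}. As $\ep\to0^+$ these solutions are towers of bubbles with alternating signs \cite{CdP,PW}, and their sharp asymptotics were found by Grossi, Salda\~na and Tavares \cite{GST}. When $s<1$, comparable results are available for positive solutions. Those of least energy are unique \cite{DP,FW}, and De Marchis, Ianni and Salda\~na \cite{DIS} recently proved uniqueness and sharp asymptotics for all positive solutions when $n\ge2$ and $\ep$ is small.

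The sign-changing case was studied by Cora and Iacopetti \cite{CI}, after their work \cite{CI0} on the Brezis--Nirenberg problem. Let $u_\ep$ be a least energy radial sign-changing solution with $u_\ep(0)>0$, and let $M_\ep^\pm=|u_\ep^\pm|_\infty$. They proved that $M^\pm_\ep\to\infty$, that $M_\ep^+/M_\ep^-\to\infty$, and that $u_\ep^+$ concentrates at the origin as a standard bubble. They located the concentration point of $u_\ep^-$ only for $s>\frac12$, and conjectured that it is the origin for all $s$. They also showed that $u_\ep$ changes sign at most twice. That it changes sign only once was obtained for $s$ close to $1$, or assuming that $u_\ep$ lies on a branch which is continuous in $s$. To our knowledge these results have not been improved since. Fractional towers in other settings are constructed and surveyed in \cite{ADQ}.

\medskip

We settle both questions for all $s$, and we add uniqueness and the exact rates. Set $m=\frac{n-2s}2$ and
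\[
b=2^m\Big(\frac{\Gamma(m+2s)}{\Gamma(m)}\Big)^{\frac m{2s}},\qquad
\alpha=\frac{m^2\,\Gamma(m)\Gamma(m+2s)}{n!},\qquad
\beta=\frac{m\,\Gamma(\frac n2)\Gamma(m+2s)}{n!\,\Gamma(s)}.
\]
The standard bubbles centered at the origin are $U_\mu(x)=b\,\mu^m(\mu^2+|x|^2)^{-m}$. Given $k\ge1$, define $\mu_1,\dots,\mu_k$ by
\begin{equation}\label{scales}
\mu_1^{2m}=k\alpha\ep,\qquad \mu_{i+1}^m=(k-i)\beta\ep\,\mu_i^m .
\end{equation}
The symbol $\sim$ means that the ratio tends to $1$ as $\ep\to0^+$.

\begin{theorem}\label{T1}
Let $s\in(0,1)$ and $n>2s$. For all small $\ep>0$, Problem \eqref{P} has exactly one least energy radial sign-changing solution up to sign. If $u_\ep$ denotes the one with $u_\ep(0)>0$, then:
\begin{itemize}
\item[(i)] $u_\ep=u_\ep(r)$ has exactly one zero $r_\ep$ in $[0,1)$, and there is $\rho_\ep\in(r_\ep,1)$ such that $u_\ep'<0$ in $(0,\rho_\ep)$ and $u_\ep'>0$ in $(\rho_\ep,1)$; in particular $M_\ep^+=u_\ep(0)$, and $M_\ep^-$ is attained exactly on $\{|x|=\rho_\ep\}$;
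\item[(ii)] $M_\ep^-\sim b\,(2\alpha\ep)^{-1/2}$ and $M_\ep^+/M_\ep^-\sim(\beta\ep)^{-1}$;
\item[(iii)] $r_\ep\sim(2\alpha\beta\ep^2)^{\frac1{n-2s}}$ and $\rho_\ep\sim(2\alpha\ep)^{\frac1{n-2s}}(\beta\ep)^{\frac1{n-2s+2}}$;
\item[(iv)] $\|u_\ep^+-U_{\mu_2}\|_s\to0$ and $\|u_\ep^--U_{\mu_1}\|_s\to0$, where $\mu_1,\mu_2$ are given by \eqref{scales} with $k=2$.
\end{itemize}
\end{theorem}

This will follow from a classification of radial towers of any height, in which neither the signs nor the rates are prescribed.

\begin{theorem}\label{T2}
Let $s\in(0,1)$, $n>2s$ and $k\ge1$. There is $\delta>0$ such that, for all small $\ep>0$, Problem \eqref{P} has exactly one pair $\pm u$ of radial solutions satisfying
\begin{equation}\label{close}
\Big|u-\sum_{i=1}^k\sigma_iU_{\nu_i}\Big|_{2^*_s}\le\delta\quad\text{for some }\sigma_i\in\{\pm1\},\ 0<\nu_1\le\delta,\ 0<\nu_{i+1}\le\delta\nu_i .
\end{equation}
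If the sign is chosen so that $u(0)>0$, then:
\begin{itemize}
\item[(i)] $\big|u-\sum_i(-1)^{k-i}U_{\mu_i}\big|\le o(1)\sum_iU_{\mu_i}+C\mu_1^m$ uniformly in $B_1$;
\item[(ii)] in $(0,1)$ the function $u=u(r)$ has exactly $k-1$ zeros $r_i$, all simple, and exactly $k-1$ critical points $\rho_i$; moreover $u(0)\sim b\mu_k^{-m}$ and
\[
r_i\sim\sqrt{\mu_i\mu_{i+1}},\qquad \rho_i\sim\mu_i\big((k-i)\beta\ep\big)^{\frac1{2m+2}},\qquad u(\rho_i)\sim(-1)^{k-i}b\mu_i^{-m};
\]
\item[(iii)] the problem linearized at $u$ has no nontrivial radial solution.
\end{itemize}
\end{theorem}

For $k=1$ this gives $\ep\,u(0)^2\to b^2/\alpha$, which is the constant found in \cite{DIS}.

In view of the local case, one would like the uniqueness in Theorem \ref{T1} to hold for every subcritical exponent. This is false.

\begin{theorem}\label{T3}
Let $n=1$. There is $s_0<\frac12$ such that, for every $s\in(s_0,\frac12)$, one can find $\ep\in(0,2^*_s-2)$ for which \eqref{P} has two least energy even sign-changing solutions $u_1,u_2$ with $u_1\ne\pm u_2$.
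\end{theorem}

The cause is a competition between the tower and a configuration of three separate peaks. We do not know whether uniqueness holds for all exponents when $n\geq2$, nor whether least energy radial nodal solutions change sign only once when $\ep$ is not small. We also do not claim that every bounded-energy family of radial solutions is a tower. That would require excluding radial sign-changing solutions of the critical equation in $\R^n$.

\medskip

Our starting point is a factorization of the radial Green function in the variable $t=-\log|x|$. It is a radial form of the fractional Hadamard formula \cite{DS}, and is related to the Wiener--Hopf factorization in \cite{CPP}. It yields an exact identity across each gap of the tower, from which the signs, the rates, existence and uniqueness all follow. It also yields an equation with positive kernel for $u'$, which determines the nodal set. Reductions in this variable were used for towers in \cite{CdP} and, for a fractional equation in $\R^n$, in \cite{ADQ}. The idea of proving uniqueness by subtracting local Pohozaev identities is taken from \cite{DLY}.

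Section 2 contains the preliminaries. In Section 3 we analyze towers as $\ep\to0^+$, and in Section 4 we prove their existence and uniqueness. Section 5 describes the nodal set and completes the proofs of Theorems \ref{T1} and \ref{T2}. Section 6 is devoted to Theorem \ref{T3}.

\section{Notation and preliminary results}

\subsection{Functional setting and known facts}
We write $P=2^*_s-1$, $p=P-\ep$, $f(v)=|v|^{p-1}v$ and $F(v)=|v|^{p+1}/(p+1)$. Note that $mP=m+2s$ and $m(P+1)=n$. The $L^q$ norm is $|\cdot|_q$, and $\|u\|_s=|(-\Delta)^{s/2}u|_2$, with scalar product $(\cdot,\cdot)_s$. Weak solutions of \eqref{P} are the critical points of $I(u)=\frac12\|u\|_s^2-\int F(u)$ on $X_0^s=\{u\in H^s(\R^n):u=0\text{ outside }B_1\}$. We use the following results.

\smallskip
(R1) The best constant in $S_s|w|_{2^*_s}^2\le\|w\|_s^2$ is $S_s=4^s\pi^s\frac{\Gamma(m+2s)}{\Gamma(m)}\big(\frac{\Gamma(n/2)}{\Gamma(n)}\big)^{2s/n}$. The extremals are the multiples of the functions $U_\mu(\cdot-x_0)$, which solve $(-\Delta)^sU=U^P$ and satisfy $\|U\|_s^2=|U|_{2^*_s}^{2^*_s}=S_s^{n/2s}$ \cite{CT}. The deficit $\|w\|_s^2-S_s|w|^2_{2^*_s}$ controls the squared $\|\cdot\|_s$-distance of $w$ from the extremals \cite{CFW}.

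(R2) The bounded solutions of $(-\Delta)^s\phi=PU_1^{P-1}\phi$ in $\R^n$ are spanned by $\partial_\mu U_\mu|_{\mu=1}$ and the $\partial_{x_j}U_1$ \cite{DdPS}.

(R3) Weak solutions of \eqref{P} and of its linearization are bounded \cite{IMS}. A bounded weak solution $u\in X_0^s$ of $(-\Delta)^su=g(x,u)$, with $g$ locally Lipschitz on $\overline B_1\times\R$, belongs to $C^s(\R^n)\cap C^1(B_1)$ and satisfies $|\nabla u|\le C(1-|x|)^{s-1}$ \cite[Theorem 1.4]{RS2}. We also use the interior H\"older and Schauder estimates of \cite[Section 2]{RS1}.

(R4) Let $\mathcal M$ be the set of radial $w\in X_0^s$ with $w^\pm\ne0$ and $I'(w)[w^\pm]=0$. The infimum of $I$ on $\mathcal M$ is attained, and the minimizers solve \eqref{P}. They are the \emph{least energy radial sign-changing solutions}. If $w\in X_0^s$ is radial and $w^\pm\neq0$, then $\lambda_+w^+-\lambda_-w^-\in\mathcal M$ for some $\lambda_\pm>0$ \cite{CI,CI0}. Since $(w^+,w^-)_s\le0$, every $w\in\mathcal M$ satisfies $\|w^\pm\|_s^2\le|w^\pm|_{p+1}^{p+1}$ and $I(w)=\max_{\lambda_\pm\ge0}I(\lambda_+w^+-\lambda_-w^-)$.

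(R5) The Green function of the ball $B_R$ is (see \cite{Bu})
\[
G_R(x,y)=\frac{c_{n,s}}{|x-y|^{n-2s}}\int_0^{Z}\frac{z^{s-1}\de z}{(1+z)^{n/2}},\qquad Z=\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2|x-y|^2},\qquad c_{n,s}=\frac{\Gamma(\frac n2)}{4^s\pi^{n/2}\Gamma(s)^2}.
\]

\subsection{The Green operator in logarithmic variables}
Let $\gamma=2^{1-s}/\Gamma(s)$ and
\[
\kappa(t)=\gamma e^{-mt}(1-e^{-2t})^{s-1}\one_{\{t>0\}},\qquad \tilde\kappa(t)=e^{-2t}\kappa(t),
\]
\[
K(t,\tau)=\int_0^\infty\kappa(t-z)\kappa(\tau-z)\de z,\qquad N(t-\tau)=\int_\R\kappa(t-z)\kappa(\tau-z)\de z .
\]
Define $\tilde K$ and $\tilde N$ in the same way, with $\tilde\kappa(t-z)$ in place of $\kappa(t-z)$. We also denote by $K,\tilde K$ the corresponding integral operators. Their kernels vanish unless $t,\tau>0$. Radial functions are regarded as functions of $t=-\log|x|$.

\begin{lemma}\label{L:green}
Let $g$ be bounded and radial, and let $u\in X_0^s$ solve $(-\Delta)^su=g$ in $B_1$. Then $|x|^mu=K(|x|^{m+2s}g)$. The Riesz potential is represented in the same way by convolution with $N$.
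\end{lemma}

\begin{proof}
Put $w=|x||y|/R^2$, $\hat x=x/|x|$ and $\hat y=y/|y|$. Then $(1+Z)|x-y|^2=R^2|\hat y-w\hat x|^2$ and $|x-y|^2\partial_RZ=2R(1-w^2)$. Hence
\[
\partial_RG_R(x,y)=2c_{n,s}R^{3-2s-n}(R^2-|x|^2)^{s-1}(R^2-|y|^2)^{s-1}\frac{1-w^2}{|\hat y-w\hat x|^n}.
\]
The last factor is the Poisson kernel and has mean $1$ for $\hat y\in\mathbb S^{n-1}$. Also $2c_{n,s}|\mathbb S^{n-1}|=\gamma^2$. Integrating in $R=e^{-z}$ from $\max\{|x|,|y|\}$ to $1$ gives $(|x||y|)^m\int_{\mathbb S^{n-1}}G_1\de\hat y=K(t,\tau)$, where $|y|=e^{-\tau}$. Integrating up to $R=\infty$ gives $N(t-\tau)$.
\end{proof}

Thus, for a radial solution $u$ of \eqref{P}, the function $v=|x|^mu$ satisfies
\begin{equation}\label{EF}
v=Kh,\qquad h=e^{-m\ep t}f(v).
\end{equation}
The bubble $U_\mu$ becomes $V(t+\log\mu)$, where $V(t)=b(2\cosh t)^{-m}$ and $V=N*V^P$.

Let $\tilde e(t)=\min\{e^{-(m+2)t},e^{mt}\}$ and $A=\gamma\int e^{-mt}\kappa=\frac{\gamma^2}2\mathrm B(m,s)$, where $\mathrm B$ is the Beta function. The next properties follow directly from the definitions, since $\kappa\in L^1$ is decreasing on $(0,\infty)$ and behaves like $\gamma e^{-mt}$ at infinity.

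\smallskip
(K1) $0\le K(t,\tau)\le N(t-\tau)$ and $0\le\tilde K(t,\tau)\le\tilde N(t-\tau)$, with $N,\tilde N\in L^1$. For $|t|\ge1$ we have $N(t)\le Ce^{-m|t|}$ and $\tilde N(t)\le C\tilde e(t)$. The same bounds hold for the first two derivatives.

(K2) For $t\ge1$ and $\tau\in\R$ we have $N(t-\tau)-K(t,\tau)\le Ce^{-mt-m\tau}$ and $\tilde N(t-\tau)-\tilde K(t,\tau)\le Ce^{-(m+2)t-m\tau}$. The same bounds hold for the first two $t$-derivatives.

(K3) For $t>\tau>0$ we have $|\partial_tK(t,\tau)|\le-N'(t-\tau)$, and $\int_0^1t|N'|\le\int_0^1N<\infty$. Moreover $e^{m(t-\tau)}\partial_tK(t,\tau)\to-mA$ as $\tau\to\infty$ and $t-\tau\to\infty$.

(K4) $Kg=\kappa*(\one_{(0,\infty)}y)$, where $y(z)=\int\kappa(\tau-z)g(\tau)\de\tau$. Hence $K$ maps bounded subsets of $L^\infty$ into uniformly equicontinuous families.

\begin{lemma}\label{L:der}
Let $h\in L^1(\R)$ have bounded variation and vanish on $(-\infty,0)$, and set $\psi(h)=\int\kappa h$. Then
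\[
(Kh)'=K(h')+\psi(h)\kappa,\qquad (Kh)'+mKh=\tilde K\big(h'+(m+2s)h\big)+\psi(h)\tilde\kappa .
\]
\end{lemma}

\begin{proof}
In (K4) with $g=h$ we have $(\one_{(0,\infty)}y)'=\one_{(0,\infty)}y'+\psi(h)\delta_0$, which gives the first formula. The Laplace transform of $\kappa$ is $2^{-s}\Gamma(\frac{m+\zeta}2)/\Gamma(\frac{m+\zeta}2+s)$. Therefore $\kappa'+m\kappa=\tilde\kappa'+(m+2s)\tilde\kappa$ as distributions, and the second formula follows in the same way.
\end{proof}

The same relation on the whole line shows that
\begin{equation}\label{Omega}
\Omega:=V'+mV=2mb\,e^{-t}(2\cosh t)^{-m-1}\qquad\text{satisfies}\qquad\Omega=\tilde N*(PV^{P-1}\Omega).
\end{equation}

\begin{lemma}\label{L:nondeg}
If $\phi\in L^\infty(\R)$ and $\phi=N*(PV^{P-1}\phi)$, then $\phi$ is a multiple of $V'$.
\end{lemma}

\begin{proof}
Since $V^{P-1}\le Ce^{-2s|t|}$, a bound $|\phi|\le Ce^{-a|t|}$ improves to $|\phi|\le Ce^{-\min\{m,a+s\}|t|}$. Starting from $a=0$ we reach $a=m$. Then $|x|^{-m}\phi$ is a bounded radial solution of the equation in (R2).
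\end{proof}

Finally, let $Q=\int e^{\pm mt}V^P$ and $J=\frac{m^2}n\int V^{P+1}$. Then $Q=\frac12b^P\mathrm B(\frac n2,s)$, $J=\frac{m^2}{2n}b^{P+1}\mathrm B(\frac n2,\frac n2)$ and $AQ=b$. It follows that
\begin{equation}\label{const}
\alpha=\frac{2J}{\gamma^2Q^2},\qquad\beta=\frac J{mAQ^2}.
\end{equation}

\section{Asymptotic analysis of radial towers}

In Sections 3--5, $k$ is fixed and $\ep\to0^+$ along a sequence. We omit the index, pass to subsequences without mention, and denote by $C$ constants independent of $\ep$. We consider points $\xi_1<\dots<\xi_k$ with $\xi_1\to\infty$ and $\xi_{i+1}-\xi_i\to\infty$. For a function $g$ among $V,\Omega,Z$ we write $g_i=g(\cdot-\xi_i)$. Here $Z\in C_c^\infty(-1,1)$ is fixed, with $\int ZV'\ne0$. Given signs $\sigma_i$, we set
\[
\bar v=\sum_i\sigma_iV_i,\qquad W=\sum_ie^{-m|t-\xi_i|},\qquad\tilde W=e^{-m\xi_1}\tilde\kappa+\sum_i\tilde e(t-\xi_i),\qquad D_L=\bigcup_i[\xi_i-L,\xi_i+L].
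\]

\begin{definition}
A \emph{perturbed tower} is a sequence of bounded functions $v$ such that
\begin{equation}\label{pert}
v=K\Big(h+\sum_j\lambda_jZ_j\Big),\qquad h=e^{-m\ep t}f(v),
\end{equation}
where $\lambda_j\to0$, $|v-\bar v|_\infty\to0$ and $\ep\xi_k\to0$. It is a \emph{tower} if all $\lambda_j$ are zero.
\end{definition}

\begin{lemma}\label{L:istower}
Let $u$ be radial solutions of \eqref{P} satisfying \eqref{close} with $\delta\to0$. Then $v=|x|^mu$ is a tower with $\xi_i=-\log\nu_i$.
\end{lemma}

\begin{proof}
The hypothesis means that $v-\bar v\to0$ in $L^{P+1}(\R)$. By (R3), each $v$ belongs to $L^1\cap L^\infty$. Let $\theta=2s/n$. Then $N(t)\le C|t|^{\theta-1}$: for $n=1$ this follows by scaling in the integral defining $N$, and for $n\ge2$ from $N(t)\le C\kappa(|t|)$ and $\theta\le s$.

Put $M=1+2kV(0)$. On $\{|v|>M\}$ we have $|v|^{p-1}\le(2|v-\bar v|)^{P-1}$, and the right-hand side tends to $0$ in $L^{1/\theta}$. Fix $r\in[P+1,\infty)$ and note that $\frac1r+\theta<1$. From $|v|\le N*|v|^p$ and the inequalities of Hardy--Littlewood--Sobolev, H\"older and Young we get
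\[
|v|_r\le o(1)|v|_r+C\big|v\one_{\{|v|\le M\}}\big|_r\le o(1)|v|_r+C .
\]
So $v$ is bounded in every such $L^r$. Since $N\in L^{r'}$ for some $r'>1$, it is bounded in $L^\infty$. By (K4) it is equicontinuous, and hence $|v-\bar v|_\infty\to0$.

If $e^{-m\ep\xi_k}\to\ell$, translating \eqref{EF} by $\xi_k$ and passing to the limit gives $V=\ell\,N*V^P$. Thus $\ell=1$.
\end{proof}

All our pointwise bounds come from the next lemma, in which functions are considered on $(0,\infty)$.

\begin{lemma}\label{L:weight}
Let $(T,Y)$ be one of the pairs $(K,W^{1/2})$, $(K,W)$, $(\tilde K,\tilde W)$. Set $\|\zeta\|_*=|\zeta|_\infty$ in the first case and $\|\zeta\|_*=|\zeta|_1+|\zeta|_\infty$ in the other two.
\begin{itemize}
\item[(i)] $T(|\zeta|Y)\le C\|\zeta\|_*Y$.
\item[(ii)] Let $0\le c\le C$ and $\lim_{L\to\infty}\limsup_{\ep\to0}\|c\one_{\R\setminus D_L}\|_*=0$. Then there is $L$ such that, for small $\ep$, every $w\in L^1\cup L^\infty$ with $|w|\le MY+T(c|w|)$ satisfies $|w|\le C(M+\sup_{D_L}|w|)Y$.
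\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $W(\tau)\le e^{m|t-\tau|}W(t)$. Moreover $Ne^{m|\cdot|/2}\in L^1$ and $Ne^{m|\cdot|}\in L^1+L^\infty$. This settles the first two cases. The terms $\tilde e(\cdot-\xi_i)$ are treated in the same way, because $\tilde e(t-\tau)\tilde e(\tau)\le\tilde e(t)$. For $t\ge1$ we have $e^{-m\xi_1}\tilde\kappa\le C\tilde e(\cdot-\xi_1)$. Finally, since $\tilde\kappa$ is decreasing,
\[
\tilde K(\tilde\kappa\one_{(0,1)})\le C\,\tilde\kappa*(\tilde\kappa\one_{(0,1)})\le C\tilde\kappa .
\]

(ii) Let $T_0w=T(c\one_{\R\setminus D_L}w)$. Fix $L$ so that $T_0Y\le\frac12Y$ and $T_0$ has norm at most $\frac12$ on $L^1$ and on $L^\infty$. Since $Y$ is bounded below on $D_L$, part (i) gives $|w|\le C(M+\sup_{D_L}|w|)Y+T_0|w|$. Iterate this inequality and use $T_0^j|w|\to0$.
\end{proof}

\begin{lemma}\label{L:decay}
A perturbed tower satisfies $|v|\le CW$. Moreover $v,h\in W^{1,1}(\R)\cap C^1(0,\infty)$. For a tower, $u=|x|^{-m}v$ solves \eqref{P}, $|u-\sum_i\sigma_iU_{e^{-\xi_i}}|_{2^*_s}\to0$ and $\|u\|_s^2\to kS_s^{n/2s}$.
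\end{lemma}

\begin{proof}
Apply Lemma \ref{L:weight}(ii) with $c=|v|^{p-1}$, first for $Y=W^{1/2}$. This gives $c\le CW^{(p-1)/2}$, so the lemma can be applied again for $Y=W$. Hence $u$ is bounded. By Lemma \ref{L:green} it solves \eqref{P}, with an additional right-hand side in $C_c^\infty(B_1)$ if some $\lambda_j\neq0$. The regularity follows from (R3). The two limits follow by dominated convergence, since $\|u\|_s^2=|\mathbb S^{n-1}|\int hv$ for a tower.
\end{proof}

We now derive a local Pohozaev identity. For $a\ge0$ define
\[
\F_a(g,h)=\int_a^\infty\!\!\int_0^ag(t)\,\partial_tK(t,\tau)\,h(\tau)\de\tau\de t+\frac12\int_a^\infty\kappa g\int_a^\infty\kappa h .
\]
By (K3), these integrals converge absolutely for bounded $g,h$.

\begin{lemma}\label{L:flux}
Let $g\in L^1\cap L^\infty$ and $h\in W^{1,1}(\R)$ vanish on $(-\infty,0]$. Then
\begin{equation}\label{flux}
\int_a^\infty\big[g\,(Kh)'-h'\,Kg\big]\de t-h(a)Kg(a)=\F_a(g,h)+\F_a(h,g).
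\end{equation}
In particular $\int_a^\infty h\,(Kh)'=\F_a(h,h)$.
\end{lemma}

\begin{proof}
Write $g=g_>+g_<$ with $g_>=g\one_{(a,\infty)}$, and do the same for $h$. The left-hand side of \eqref{flux} is $\int g_>(Kh)'-\int Kg\de h_>$. By Lemma \ref{L:der} and the symmetry of $K$,
\[
\int g_>(Kh_>)'-\int Kg_>\de h_>=\psi(g_>)\psi(h_>).
\]
The remaining terms are $\int g_>(Kh_<)'$ and $-\int Kg_<\de h_>=\int h_>(Kg_<)'$. They are the two double integrals on the right-hand side. The last claim follows by taking $g=h$ and integrating by parts.
\end{proof}

Set $a_0=0$ and $\Lambda_0=e^{-2m\xi_1}$. For $1\le i<k$ set $a_i=\frac12(\xi_i+\xi_{i+1})$ and $\Lambda_i=e^{-m(\xi_{i+1}-\xi_i)}$.

\begin{lemma}\label{L:fluxlim}
Suppose that $|g|+|h|\le CW^p$, and that $g(\xi_j+\cdot)\to g^j$ and $h(\xi_j+\cdot)\to h^j$ pointwise for each $j$. Then
\[
\frac{\F_{a_0}(g,h)}{\Lambda_0}\to\frac{\gamma^2}2\int e^{-mt}g^1\int e^{-mt}h^1,\qquad
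\frac{\F_{a_i}(g,h)}{\Lambda_i}\to-mA\int e^{-mt}g^{i+1}\int e^{mt}h^i\quad(1\le i<k).
\]
\end{lemma}

\begin{proof}
Let $a_k=\infty$ and $E_j=(a_{j-1},a_j)$. On $E_j$ we have $|g|+|h|\le Ce^{-m'|t-\xi_j|}$, for a fixed $m'>m$. Dominated convergence gives $e^{m\xi_{i+1}}\int_{a_i}^\infty\kappa g\to\gamma\int e^{-mt}g^{i+1}$, and likewise for $h$. This proves the first limit. It also shows that the product term in $\F_{a_i}$ is $O(e^{-2m\xi_{i+1}})=o(\Lambda_i)$ when $i\ge1$.

In the double integral, the region $t-\tau<1$ contributes at most $Ce^{-m'(\xi_{i+1}-\xi_i)}\int_0^1t|N'|=o(\Lambda_i)$. Elsewhere $|\partial_tK|\le Ce^{-m(t-\tau)}$, so the block $E_j\times E_l$ with $l\le i<j$ contributes $O(e^{-m(\xi_j-\xi_l)})$. This is $o(\Lambda_i)$ unless $(j,l)=(i+1,i)$. For that block, (K3) and dominated convergence give the stated limit.
\end{proof}

Let $\Lambda_0^*=k\alpha\ep$, and $\Lambda_i^*=(k-i)\beta\ep$ for $1\le i<k$.

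\begin{proposition}\label{P:balance}
Let $v$ be a perturbed tower. Put $\chi_0=1$ and $\chi_i=-\sigma_i\sigma_{i+1}$ for $i\ge1$. Then, for $0\le i<k$,
\begin{equation}\label{balance}
\Theta_i:=-\frac1{(k-i)J\ep}\sum_{j>i}\lambda_j\int Z_j'v=(\chi_i+o(1))\frac{\Lambda_i}{\Lambda_i^*}-1+o(1).
\end{equation}
In particular, the signs of a tower alternate and $\xi_i=-\log\mu_i+o(1)$, with $\mu_i$ as in \eqref{scales}.
\end{proposition}

\begin{proof}
Let $H=h+\sum_j\lambda_jZ_j$. Lemma \ref{L:flux} and an integration by parts give
\begin{equation}\label{poh}
\F_{a_i}(H,H)=m\ep\int_{a_i}^\infty e^{-m\ep t}F(v)\de t-e^{-m\ep a_i}F(v(a_i))-\sum_{j>i}\lambda_j\int Z_j'v .
\end{equation}
By Lemma \ref{L:decay}, the first term on the right is $(k-i)\ep(J+o(1))$. The second vanishes for $i=0$, and is $O(\Lambda_i^{(p+1)/2})=o(\Lambda_i)$ otherwise. By Lemma \ref{L:fluxlim}, the left-hand side is $(\frac12\gamma^2Q^2+o(1))\Lambda_0$ for $i=0$ and $(\chi_imAQ^2+o(1))\Lambda_i$ for $i\ge1$. Now \eqref{const} gives \eqref{balance}. For a tower $\Theta_i=0$, which forces $\chi_i=1$ and $\Lambda_i\sim\Lambda_i^*$.
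\end{proof}

\section{Existence and uniqueness of towers}

From now on $\sigma_i=(-1)^{k-i}$.

\begin{proposition}\label{P:exist}
For all small $\ep>0$ there is a solution $v$ of \eqref{EF}, and these solutions form a tower as $\ep\to0^+$.
\end{proposition}

\begin{proof}
For $x=(x_0,\dots,x_{k-1})\in[-1,1]^k$, define the points $\xi_i$ by $\Lambda_i=e^{x_i}\Lambda_i^*$. Then $\ep\xi_k\to0$. The limits below hold along arbitrary sequences of parameters $x$, so they are uniform in $x$. On $C_b(\R)\times\R^k$ consider
\[
\Phi(\phi,\lambda)=\Big(\bar v+\phi-K\Big(e^{-m\ep t}f(\bar v+\phi)+\sum_j\lambda_jZ_j\Big),\ \Big(\int\phi Z_j\Big)_j\Big).
\]
We have $e^{-m\ep t}f(\bar v)-\sum_i\sigma_iV_i^P\to0$ uniformly on $(0,\infty)$. By (K1) and (K2), $K(V_i^P)-V_i\to0$ uniformly on $\R$. Hence $\Phi(0,0)\to0$.

Let $\mathcal L=D\Phi(0,0)$ and $\bar c=e^{-m\ep t}f'(\bar v)$. By (K4) and the decay of $\bar c$, the operator $\mathcal L$ is a compact perturbation of the identity. We claim that $\|\mathcal L(\phi,\lambda)\|\ge C^{-1}\|(\phi,\lambda)\|$ for small $\ep$.

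Otherwise there are $(\phi,\lambda)$ of norm one with $\mathcal L(\phi,\lambda)\to0$. By (K4), $\phi(\xi_j+\cdot)\to\phi^j$ locally uniformly, and $\lambda_j\to\lambda^j$, where
\[
\phi^j=N*(PV^{P-1}\phi^j+\lambda^jZ),\qquad\int\phi^jZ=0 .
\]
Multiply the equation by $(V^P)'$ and use $N*(V^P)'=V'$. This gives $\lambda^j\int ZV'=0$, so $\lambda^j=0$. Then $\phi^j=0$ by Lemma \ref{L:nondeg}. Therefore $\bar c\phi\to0$ uniformly on $(0,\infty)$, and so $\phi\to0$ uniformly. This contradiction proves the claim.

Thus $\mathcal L^{-1}$ exists and is uniformly bounded. Moreover $D\Phi(\phi,\lambda)-\mathcal L\to0$ as $|\phi|_\infty\to0$, uniformly in $\ep$ and $x$. The contraction principle gives a zero $(\phi,\lambda)=o(1)$ of $\Phi$, which depends continuously on $x$. Then $v=\bar v+\phi$ is a perturbed tower.

By Proposition \ref{P:balance}, the continuous functions $\Theta_i(x)$ equal $e^{x_i}-1+o(1)$. By the Poincar\'e--Miranda theorem they have a common zero in $[-1,1]^k$. Since $\int Z_j'v\to-\sigma_j\int ZV'\ne0$, at this zero we get successively $\lambda_k=0,\dots,\lambda_1=0$.
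\end{proof}

\begin{proposition}\label{P:unique}
Let $v,\tilde v$ be towers with the same $k$, $\ep$ and signs. For small $\ep$ we have $v=\tilde v$, and the equation $w=K(e^{-m\ep t}f'(v)w)$ has no nontrivial bounded solution.
\end{proposition}

\begin{proof}
By Proposition \ref{P:balance} we may take $\xi_i=-\log\mu_i$ for both towers, so that $\Lambda_i=\Lambda_i^*$. If the first claim fails, let $w=(v-\tilde v)/|v-\tilde v|_\infty$. If the second fails, let $\tilde v=v$ and let $w$ be a solution with $|w|_\infty=1$. Set $\tilde h=e^{-m\ep t}f(\tilde v)$ and
\[
c=e^{-m\ep t}\int_0^1f'(\tilde v+z(v-\tilde v))\de z,\qquad\hat h=e^{-m\ep t}\int_0^1f(\tilde v+z(v-\tilde v))\de z .
\]
In both cases $w=K(cw)$ and $0\le c\le CW^{p-1}$. Lemma \ref{L:weight} gives $|w|\le CW$. By (K4) and Lemma \ref{L:nondeg}, $w(\xi_j+\cdot)\to\sigma_j\theta_jV'$ locally uniformly, for some $\theta_j\in\R$.

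In both cases we also have
\begin{equation}\label{linpoh}
\F_{a_i}(cw,h)+\F_{a_i}(\tilde h,cw)=m\ep\int_{a_i}^\infty\hat hw\de t-\hat h(a_i)w(a_i).
\end{equation}
In the first case, this is the difference of the identities \eqref{poh} for $v$ and $\tilde v$. In the second, it is \eqref{flux} with $g=cw$, because $h'=cv'-m\ep h$.

The right-hand side of \eqref{linpoh} is $o(\ep)$, since $\int V^PV'=0$ and the last term is $o(\Lambda_i)$. For the left-hand side, note that $(cw)(\xi_j+\cdot)\to\sigma_j\theta_j(V^P)'$ and $\int e^{\mp mt}(V^P)'=\pm mQ$. By Lemma \ref{L:fluxlim}, it equals
\[
\big(m\gamma^2Q^2\theta_1+o(1)\big)\Lambda_0\quad\text{if }i=0,\qquad\big(m^2AQ^2(\theta_{i+1}-\theta_i)+o(1)\big)\Lambda_i\quad\text{if }i\ge1 .
\]
Each $\Lambda_i$ is a positive multiple of $\ep$, so all the $\theta_j$ vanish. Thus $w\to0$ uniformly on $D_L$ for every $L$. Lemma \ref{L:weight}(ii) with $M=0$ now gives $|w|_\infty\to0$, a contradiction.
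\end{proof}

\section{The nodal set and the critical set}

Let $v$ be a tower with $\xi_i=-\log\mu_i$, and let $u=|x|^{-m}v$. Put $\omega=v'+mv$, so that $u'(r)=-r^{-m-1}\omega$.

\begin{lemma}\label{L:exp}
Uniformly for $t\ge1$,
\begin{align}
v&=\sum_i\sigma_iV_i+o(W)+O(\mu_1^me^{-mt}),\label{expv}\\
\omega&=\sum_i\sigma_i\Omega_i+\big(o(1)+O(e^{-2t})\big)\sum_i\Omega_i .\label{expo}
\end{align}
Moreover, for each fixed $T$ we have $\sigma_1\omega>0$ on $(0,T]$ when $\ep$ is small.
\end{lemma}

\begin{proof}
Write $h-\sum_i\sigma_iV_i^P=\zeta W$. Then $|\zeta|\le CW^{p-1}$, and $\zeta\to0$ uniformly on each $D_L$. So $|\zeta|_1+|\zeta|_\infty\to0$, and Lemma \ref{L:weight}(i) gives $v=\sum_i\sigma_iK(V_i^P)+o(W)$. Now \eqref{expv} follows from (K2).

Let $c=e^{-m\ep t}f'(v)$. Since $m+2s-m\ep=mp$, we have $h'+(m+2s)h=c\omega$. Lemma \ref{L:der} therefore gives
\begin{equation}\label{eqo}
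\omega=\psi\tilde\kappa+\tilde K(c\omega),\qquad\psi=\int\kappa h=(\sigma_1\gamma Q+o(1))\mu_1^m .
\end{equation}
The functions $\hat u=\mu_i^mu(\mu_i\,\cdot)$ satisfy $|\hat u|\le C|x|^{-m}$ and $(-\Delta)^s\hat u=\mu_i^{m\ep}f(\hat u)$ in $B_{1/\mu_i}$. By the interior estimates they converge to $\sigma_iU_1$ in $C^1_{loc}(\R^n\setminus\{0\})$. Hence $\omega(\xi_i+\cdot)\to\sigma_i\Omega$ locally uniformly.

Since $\omega\in L^1$, Lemma \ref{L:weight}(ii) gives $|\omega|\le C\tilde W$. Arguing as for $h$, we get $c\omega-\sum_i\sigma_iPV_i^{P-1}\Omega_i=\zeta\tilde W$ with $|\zeta|_1+|\zeta|_\infty\to0$. Consequently
\begin{equation}\label{expo2}
\omega=\psi\tilde\kappa+\sum_i\sigma_i\tilde K(PV_i^{P-1}\Omega_i)+o(\tilde W)\qquad\text{on }(0,\infty).
\end{equation}
By \eqref{Omega} and (K1), the $i$-th function $\tilde K(PV_i^{P-1}\Omega_i)$ lies between $0$ and $\Omega_i$. By (K2), it differs from $\Omega_i$ by $O(\mu_i^me^{-(m+2)t})$ for $t\ge1$. Also $\Omega$ is comparable to $\tilde e$, and $\mu_1^me^{-(m+2)t}\le Ce^{-2\min\{t,\xi_1\}}\Omega_1$. This proves \eqref{expo}.

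On $(0,T]$ we have $\tilde W\le C_T\mu_1^m\tilde\kappa$, and $\Omega_i=o(\mu_1^m\tilde\kappa)$ for $i\ge2$. The terms $\psi\tilde\kappa$ and $i=1$ in \eqref{expo2} both have the sign $\sigma_1$. The last claim follows.
\end{proof}

\begin{lemma}\label{L:crit}
For small $\ep$, the function $\omega$ has exactly $k-1$ zeros in $(0,\infty)$. They are the points $t_i+o(1)$, where $t_i=\xi_i+\frac m{2m+2}(\xi_{i+1}-\xi_i)$, and $\omega$ changes sign at each of them.
\end{lemma}

\begin{proof}
In the sum $\sum_j\Omega_j$, the term $\Omega_1$ dominates on $(0,\xi_1]$ and $\Omega_k$ dominates on $[\xi_k,\infty)$. On $[\xi_i,\xi_{i+1}]$ only $\Omega_i$ and $\Omega_{i+1}$ matter, and $\Omega_{i+1}/\Omega_i$ is comparable to $e^{(2m+2)(t-t_i)}$. By Lemma \ref{L:exp}, all zeros of $\omega$ lie within a bounded distance of the points $t_i$. Moreover
\[
\hat\omega:=\frac{\sigma_i\,\omega(t_i+\cdot)}{\Omega_i(t_i)}\to e^{-(m+2)t}-e^{mt}\qquad\text{locally uniformly.}
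\]
The limit has a single zero, at $t=0$, and this zero is simple. So it suffices to show that the convergence holds in $C^1_{loc}$.

We have $t_i-\xi_i\to\infty$ and $a_i-t_i\to\infty$. At bounded distance from $t_i$, Lemma \ref{L:exp} then gives $v=(\sigma_i+o(1))V_i$ and $\omega=o(V_i)$. Hence $v'/v$ is bounded there, and $\hat c=c(t_i+\cdot)$ is bounded in $C^1_{loc}$.

Let $E$ be a bounded interval, and let $\varphi\in C_c^\infty(\R)$ equal $1$ within distance $1$ of $E$. By \eqref{eqo}, on $E$ we can write
\[
\hat\omega=\tilde N*(\varphi\hat c\hat\omega)+R .
\]
The remainder $R$ is bounded in $C^2(E)$. Indeed, by the derivative bounds in (K1) and (K2), its derivatives up to order two are at most $C(1+|c|_1)\tilde W(t_i)/\Omega_i(t_i)\le C$.

Convolution with $\tilde\kappa$, and hence with $\tilde N$, gains at least $s/2$ derivatives in the H\"older scale, as the Riemann--Liouville integral of order $s$ does. Finitely many iterations on decreasing intervals bound $\hat\omega$ in $C^{1,\theta}_{loc}$ for some $\theta>0$. This gives the $C^1_{loc}$ convergence.
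\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L:istower} and Proposition \ref{P:balance}, any sequence of radial solutions satisfying \eqref{close} with $\delta\to0$ and $\ep\to0$ is a tower with alternating signs. Arguing by contradiction with Proposition \ref{P:unique}, we find $\delta>0$ such that, for small $\ep$, at most one pair $\pm u$ satisfies \eqref{close}. Proposition \ref{P:exist} and Lemma \ref{L:decay} provide such a pair.

Statement (iii) follows from Proposition \ref{P:unique}, (R3) and Lemma \ref{L:green}. Statement (i) is \eqref{expv} for $t\ge1$, and follows from $|v|\le CW$ for $t\le1$.

By Lemma \ref{L:crit}, $u$ has exactly $k-1$ critical points in $(0,1)$, and $\rho_i\sim e^{-t_i}$. By \eqref{expv}, $v(a_i+\cdot)/V_i(a_i)\to\sigma_i(e^{-mt}-e^{mt})$ locally uniformly. So $u$ has a zero $r_i\sim e^{-a_i}=\sqrt{\mu_i\mu_{i+1}}$ for each $1\le i<k$. Since also $u(1)=0$, Rolle's theorem shows that a further zero, or a multiple one, would produce at least $k$ critical points. Finally, the values $u(0)$ and $u(\rho_i)$ are read from (i), because $\sqrt{\mu_i\mu_{i+1}}\ll\rho_i\ll\mu_i$.
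\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be least energy radial sign-changing solutions, with $\ep\to0^+$. Every solution satisfies $I(u)=(\frac12-\frac1{p+1})\|u\|_s^2$. Comparing with the solution of Theorem \ref{T2} for $k=2$, and using Lemma \ref{L:decay}, we get
\[
\|u^+\|_s^2+\|u^-\|_s^2\le\|u\|_s^2\le2S_s^{n/2s}+o(1).
\]
On the other hand, (R4) and H\"older's inequality give
\[
S_s|u^\pm|_{2^*_s}^2\le\|u^\pm\|_s^2\le|u^\pm|_{p+1}^{p+1}\le(1+o(1))|u^\pm|_{2^*_s}^{p+1}.
\]
Hence both $\|u^\pm\|_s^2$ and $|u^\pm|_{2^*_s}^{2^*_s}$ tend to $S_s^{n/2s}$. By (R1), $\|u^\pm-U_{\nu_\pm}(\cdot-x_\pm)\|_s\to0$ for some $\nu_\pm>0$ and $x_\pm\in\R^n$.

Since $u^\pm$ is even, $\|U_{\nu_\pm}(\cdot-x_\pm)-U_{\nu_\pm}(\cdot+x_\pm)\|_s\to0$. This forces $|x_\pm|/\nu_\pm\to0$, so we may take $x_\pm=0$. Since $u$ vanishes outside $B_1$, we have $\nu_\pm\to0$. Since $u^+u^-=0$, we have $|\log(\nu_+/\nu_-)|\to\infty$.

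Thus \eqref{close} holds with $k=2$ and $\delta\to0$. Theorem \ref{T2} and Lemma \ref{L:crit} give the uniqueness and (i)--(iii). If $u(0)>0$, Proposition \ref{P:balance} gives $\nu_+\sim\mu_2$ and $\nu_-\sim\mu_1$, which proves (iv).
\end{proof}

\section{Loss of uniqueness away from the critical exponent}

In this section $n=1$ and $\eta=1-2s$, so that $2^*_s=2/\eta$. We write $q=p+1=2\theta/\eta$ with $\frac12\le\theta<1$, and $u$ always denotes a least energy even sign-changing solution. We consider sequences $\eta\to0^+$ along which $\theta$ converges to a limit less than $1$. In limit formulas, $\theta$ stands for this limit.

Let $\G=\frac\eta{2c_{1,s}}G_1$, $\G(g,g')=\iint\G(x,y)g(x)g'(y)$ and $\E(w)=\frac{2c_{1,s}}\eta\|w\|_s^2$. Note that $c_{1,s}\to\frac1{2\pi}$. For $w\in X_0^s$ and bounded $g$,
\begin{equation}\label{dual}
0\le\E(w-\G g)=\E(w)-2\int wg+\G(g,g).
\end{equation}
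In (R5), the integral equals $\frac2\eta(1-(1+Z)^{-\eta/2})+O(1)$, and $(1+Z)|x-y|^2=(1-xy)^2$. Hence $\G=(1+O(\eta))|x-y|^{-\eta}-(1-xy)^{-\eta}$. It follows that
\begin{equation}\label{Gest}
0\le\G\le(1+C\eta)|x-y|^{-\eta}-1,\qquad\text{and}\qquad\G\ge(1-C\eta)|x-y|^{-\eta}-1\ \text{ if }|x|,|y|\le\tfrac12 .
\end{equation}
Set $a(\rho)=(1+\rho)^{1/(2\theta)}$ and $e(\theta)=\min_{\rho>0}a(\rho)^2/\rho$. The minimum is attained only at $\rho_\theta=\frac\theta{1-\theta}\ge1$, and $1\le e(\theta)\le e(\frac12)=4$.

\begin{lemma}\label{L:upper}
We have $\limsup\E(u)\le3e(\theta)$. Moreover there is $\theta_1\in(\frac12,1)$ such that $\limsup\E(u)<3$ if $\theta=\theta_1$.
\end{lemma}

\begin{proof}
Let $w$ be even with $|w^\pm|_q\ge1$. Then $I(\lambda_+w^+-\lambda_-w^-)\le\frac{\lambda^2}2\|w\|_s^2-\frac{\lambda^q}q$, where $\lambda=\max\{\lambda_+,\lambda_-\}$. By (R4),
\begin{equation}\label{test}
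\|u\|_s^2\le\|w\|_s^{2q/(q-2)}.
\end{equation}
Hence $\limsup\E(u)\le\limsup\E(w)$ whenever $\E(w)$ is bounded and $\liminf|w^\pm|_q\ge1$.

Let $\nu$ be the uniform probability density on an interval of length $(1+\rho)^{-1/\eta}$ contained in $[-\frac12,\frac12]$. By \eqref{Gest}, $\G(\nu,\nu)\to\rho$. By H\"older's inequality, $\pm\int w\nu\le a(\rho)|w^\pm|_q$.

First take three such densities $\nu_0,\nu_\pm$, centered at $0,\pm\frac14$, with $\rho=\rho_\theta$. Their mutual interactions tend to $0$. So $w=\frac{a(\rho)}\rho\G(\nu_0-\nu_+-\nu_-)$ is admissible, and $\E(w)\to3e(\theta)$.

Next take $\nu_1,\nu_2$ centered at $0$, with parameters $\rho_1<\rho_2$. Then $\G(\nu_1,\nu_2)\to\rho_1$. Choose $w$ in the span of $\G\nu_1,\G\nu_2$ with $\int w\nu_1=-a(\rho_1)$ and $\int w\nu_2=a(\rho_2)$. It is admissible, and
\[
\E(w)\to\frac{a(\rho_1)^2}{\rho_1}+\frac{(a(\rho_1)+a(\rho_2))^2}{\rho_2-\rho_1}.
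\]
For $\rho_1=8$, $\rho_2=899$ and $\theta=1$ this expression equals $\frac98+\frac{11}9<3$. So it is less than $3$ for some $\theta_1$ close to $1$.
\end{proof}

From now on $\theta\in[\frac12,\theta_1]$. The next lemma selects a set on which a given part of $u$ is large.

\begin{lemma}\label{L:cell}
Let $\sigma\in\{\pm\}$, and let $Y$ be even sets with $\int_Y(u^\sigma)^q\ge\frac12\int(u^\sigma)^q$. Along a subsequence there are integers $j\ge0$, sets $E\subset Y\cap(2^{-j-1},2^{-j}]$ and numbers $0\le\tau\le\rho<\infty$ such that
\[
2^{j\eta}\to1+\tau,\qquad|E|^{-\eta}\to1+\rho,\qquad\liminf\int\sigma u\,\nu\ge a(\rho),
\]
where $\nu$ is the uniform probability density on $E\cup(-E)$.
\end{lemma}

\begin{proof}
By (R1), $S_s\ge\eta/C$. Lemma \ref{L:upper} then gives $|u|_{2^*_s}\le C$. From $S_s|u^\sigma|_{2^*_s}^2\le|u^\sigma|_q^q$ and $|u^\sigma|_q\le2|u^\sigma|_{2^*_s}$ we get $\int(u^\sigma)^q\ge\eta/C$.

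The sets $\{|u|<\frac12\}$, $\{|u|>L\}$ and $\{|x|<2^{-L/\eta}\}$ contribute to $\int|u|^q$ at most
\[
2^{1-q},\qquad(CL^{\theta-1})^{2/\eta},\qquad C^q\,2^{(1-L/\eta)(1-\theta)},
\]
respectively. For $L$ large and fixed, all three are $O(e^{-1/(C\eta)})$.

The rest of $Y\cap\{x>0,\ \sigma u>0\}$ is covered by $O(\eta^{-2})$ sets of the form $\{2^{-j-1}<x\le2^{-j},\ \ell\le\sigma u<2^{1/q}\ell\}$, with $\frac12\le\ell\le L$. The part $E$ lying in one of them satisfies $\ell^q|E|\ge\eta^3/C$. Thus $L\ge\ell\ge(1-o(1))|E|^{-\eta/(2\theta)}$. Since also $|E|\le2^{-j}$, the claims follow.
\end{proof}

We call $(\nu,\rho,\tau)$ a \emph{cell of sign $\sigma$}. Cells of both signs always exist, as one sees by taking $Y=B_1$. For any two cells,
\begin{equation}\label{inter}
\limsup\G(\nu,\nu)\le\frac{\rho+\tau}2,\qquad\liminf\G(\nu,\nu')\ge\min\{\tau,\tau'\},\qquad\G(\nu,\nu')\to0\ \text{ if }\tau=0<\tau'.
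\end{equation}
These follow from \eqref{Gest}. For the first, the mean of $|x-y|^{-\eta}$ over $y\in E$ is at most $(|E|/2)^{-\eta}/(1-\eta)$, while $|x-y|\ge2^{-j}$ on $E\times(-E)$. For the second, $|x-y|\le2^{1-\min\{j,j'\}}$ on the supports. For the third, $|x-y|\ge2^{-j-2}$ there.

Since $(\int u\nu)^2\le\E(u)\G(\nu,\nu)$, every cell satisfies $a(\rho)^2\le12\rho$. So $\rho$ lies in a compact subset of $(0,\infty)$ which depends only on $\theta_1$.

\begin{lemma}\label{L:rigid}
There is $\delta\in(0,1)$, depending only on $\theta_1$, with the following property. Let $(\nu,\rho,\tau)$ and $(\nu',\rho',\tau')$ be cells of signs $\sigma$ and $-\sigma$, with $\tau\le\tau'$.
\begin{itemize}
\item[(i)] If $\theta=\frac12$, then $\tau=0$.
\item[(ii)] If $\tau\le\delta$, then $\tau=0$, $\tau'\ge1$ and $\E(u)\to3e(\theta)$. Moreover, every cell $(\nu'',\rho'',\tau'')$ of sign $\sigma$ has $\tau''=0$.
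\end{itemize}
\end{lemma}

\begin{proof}
For constants $X,X'\ge0$ let $g=\sigma(X\nu-X'\nu')$. By \eqref{dual} and \eqref{inter},
\begin{equation}\label{lower}
\E(u)\ge\E(u-\G g)+\ell-o(1),
\end{equation}
where
\[
\ell=2Xa(\rho)+2X'a(\rho')-X^2\frac{\rho+\tau}2-X'^2\frac{\rho'+\tau'}2+2XX'\tau .
\]
Lemma \ref{L:upper} gives $\ell\le3e(\theta)$. If $\theta=\frac12$, the choice $X=4$, $X'=2$ yields $12+8\tau\le\ell\le12$. This proves (i).

In general take $X=2a(\rho)/\rho$ and $X'=a(\rho')/\rho'$. Then
\[
0\ge\ell-3e(\theta)=2\Big(\frac{a(\rho)^2}\rho-e(\theta)\Big)+\Big(\frac{a(\rho')^2}{\rho'}-e(\theta)\Big)+X'^2\frac{\rho'-\tau'}2+\frac{\tau X}2(4X'-X).
\]
The first three terms are nonnegative, and the last is $O(\tau)$. By compactness, if $\tau\le\delta$ with $\delta$ small, then $\rho$ and $\rho'$ are so close to $\rho_\theta$ that $X<4X'$. Hence all four terms vanish. This gives $\tau=0$ and $\tau'=\rho'=\rho_\theta\ge1$. By \eqref{lower}, it also gives $\E(u)\to3e(\theta)$ and $\E(u-\G g)\to0$.

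If a cell of sign $\sigma$ had $\tau''>0$, then \eqref{inter} would yield
\[
1-o(1)\le\int\sigma u\,\nu''=\sigma\G(g,\nu'')+o(1)\le X\G(\nu,\nu'')+o(1)\to0 ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $r_\eta=(1+\delta)^{-1/\eta}$ and
\[
T(u)=\max_{\sigma=\pm}\ \frac{\int_{\{|x|>r_\eta\}}(u^\sigma)^q}{\int(u^\sigma)^q},
\]
so that $T(-u)=T(u)$. A cell contained in $\{|x|>r_\eta\}$ has $\tau\le\delta$, and one contained in $\{|x|\le r_\eta\}$ has $\tau\ge\delta$. We claim that, for small $\eta$, every least energy even sign-changing solution satisfies
\[
T(u)>\tfrac12\ \text{ if }\theta=\tfrac12,\qquad T(u)<\tfrac12\ \text{ if }\theta=\theta_1,\qquad T(u)\ne\tfrac12\ \text{ for all }\theta\in[\tfrac12,\theta_1].
\]
Suppose that one of these fails along a sequence $\eta\to0^+$.

If the first fails, there are cells of both signs with $\tau\ge\delta$. This contradicts Lemma \ref{L:rigid}(i).

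If the second fails, some cell has $\tau\le\delta$. Then $\E(u)\to3e(\theta_1)\ge3$ by Lemma \ref{L:rigid}(ii), which contradicts Lemma \ref{L:upper}.

If the third fails, there are two cells of the same sign with $\tau\le\delta\le\tau''$. Pair the first with a cell of the opposite sign. By Lemma \ref{L:rigid}(ii), the larger of the two parameters $\tau,\tau'$ is at least $1$, so the smaller is $\tau$. The same lemma then gives $\tau''=0$, a contradiction. The claim is proved.

Now fix such a small $\eta$. Let $\Sigma_+$ be the set of $\theta\in[\frac12,\theta_1]$ for which some least energy even sign-changing solution has $T\ge\frac12$. Define $\Sigma_-$ in the same way with $T\le\frac12$. These sets are nonempty and cover the interval.

They are also closed. Let $\theta_j\to\theta$, with corresponding solutions $u_j$. By \eqref{test}, the $u_j$ are bounded in $X_0^s$. The exponents stay below $2^*_s$ uniformly, so a subsequence converges in $X_0^s$ to a solution $u$. This solution changes sign, because $|u_j^\pm|_{2^*_s}$ is bounded below. By (R4), the least energy level equals $\inf_w\max_{\lambda_\pm\ge0}I(\lambda_+w^+-\lambda_-w^-)$, taken over even sign-changing $w$. It is therefore upper semicontinuous in $\theta$, and so $u$ has least energy. Finally $T(u_j)\to T(u)$.

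By connectedness there is $\theta\in\Sigma_+\cap\Sigma_-$. Since $T\ne\frac12$, for this $\theta$ there are least energy solutions with $T(u_1)>\frac12>T(u_2)$. Hence $u_1\ne\pm u_2$, and the theorem holds with $\ep=2(1-\theta)/\eta$.
\end{proof}

\end{document}
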